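# A short elementary proof of the smooth-number approximation for zeta sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Wang and Zhang showed that, for most $t\le T$, the sum $\sum_{n\le x}n^{it}$ is close to its restriction to smooth numbers. Their proof uses a theorem of Granville and Soundararajan on high moments of random multiplicative functions. We give a short direct proof from the mean value theorem for Dirichlet polynomials and the estimates of Chebyshev and Mertens. It gives a smaller exceptional set and a wider range of $x$.

## 1. Introduction

Throughout, $T$ is sufficiently large, $p$ denotes a prime, and implied constants are absolute. An integer is *$y$-smooth* if it has no prime factor greater than $y$. Put
$$
S(t)=\sum_{n\le x}n^{it},\qquad 
\Psi(x,y;t)=\sum_{\substack{n\le x\\ n\ y\text{-smooth}}}n^{it},\qquad 
\Psi(x,y)=\Psi(x,y;0),
$$
and
$$
L=\log T,\qquad \ell=\log\log T,\qquad y_0=L\,\ell^5\log x,\qquad Y=(L+\log^2x)\,\ell^5 .
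$$

### Previous results

The main approximation theorem of Dong, Wang and Zhang [1, Theorem 1.1] concerns $2\le x\le T^{1/3}$ and $t\in[1,T]$. It states that
$$
S(t)=\Psi(x,y;t)+O\big(\Psi(x,y)/\ell^2\big)\qquad\text{whenever }y\ge y_0, \tag{A}
$$
outside a set of measure at most $T^{1-1/\log x}$, and that
$$
|S(t)|\le \Psi(x,Y) \tag{B}
$$
outside a set of measure at most $T^{1-1/\ell^2}$. (The last exponent is misprinted in [1]; see the note below.)

This is the analogue of a theorem of Granville and Soundararajan on character sums [3, Theorem 1]. Both results are deduced from the moment estimate [3, Theorem 6.1] for random multiplicative functions. That estimate draws on the results on smooth and round numbers in [3, §3], which use the saddle-point theory of Hildebrand and Tenenbaum [6]. I know of no other proof.

Yang [8] conjectured that an approximation with error $o(\Psi(x,y))$ holds for every $t\asymp T$, with $y=(L+\log^2x)\ell^{O(1)}$. Under the Riemann hypothesis, Yang proved such an approximation for larger $y$, and Dong, Zhao and Zhou [2] proved the conjecture when $x$ is at least a fixed power of $T$.

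### What is new

**Theorem 1.** *Let $2\le x\le T$. There is a set $E\subset[0,T]$ of measure at most $T^{1-1/\ell}$, empty if $x\le L$, such that for every $t\in[0,T]\setminus E$, the estimate* (A) *holds for all $y\ge y_0$ simultaneously, and* (B) *holds.*

If $x>L$, then $T^{1-1/\ell}$ is smaller than both $T^{1-1/\log x}$ and $T^{1-1/\ell^2}$. So Theorem 1 contains both statements above. We deduce it from a single estimate.

**Theorem 2.** *There is an absolute constant $C$ with the following property. Let $L\le y\le x\le T$ and $\eta>0$, and put*
$$
\delta=\Big(\frac{L\log^2y+\log^2x\,\log y}{y}\Big)^{1/2},\qquad \varepsilon=Cy^{2\eta}\delta .
$$
*If $\varepsilon\le1$, then*
$$
|S(t)-\Psi(x,y;t)|\le\varepsilon\,\Psi(x,y)
$$
*for all $t\in[0,T]$ outside a set of measure at most $LT^{1-\eta}$.*

As in [1, 3], we use high moments and Markov's inequality. There are two simplifications.

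* All the information we need about smooth numbers comes from one induction and one injection (Lemmas 3 and 4). We use no asymptotic formula for $\Psi$, no Dickman function and no saddle point.
* We remove the smooth factor of $n$ by the triangle inequality *before* taking moments. The remaining sums involve only large primes, so their moments are easy to count. The order of each moment can then be matched to the length of the sum, which also reduces the exceptional set.

**Note on the statement in [1].** The exceptional set for (B) is printed there as having "cardinal at most $T^{1-1/(\log_2x)^2}$", where $\log_2=\log\log$. I read this as "measure at most $T^{1-1/(\log_2T)^2}$", for two reasons. First, that is the exponent in [3, Theorem 1]. Second, the proof in [1, §3] bounds the measure by $TA^{-2k}$, with $A=\exp(\log x/\ell^2)$ and $k=\lfloor L/(3\log x)\rfloor$, and this quantity is never smaller than $T^{1-1/\ell^2}$. Theorem 1 gives even the printed exponent when $\log_2x\ge\sqrt\ell$, and (B) is trivial when $x\le Y$. For the remaining $x$, the printed exponent follows neither from the argument of [1] nor from ours, and I do not claim it.

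### Results used without proof

We use the mean value theorem for Dirichlet polynomials [7, Theorem 9.1], in the form
$$
\frac1T\int_0^T\Big|\sum_{n\le T}c_nn^{it}\Big|^2dt\ll\sum_{n\le T}|c_n|^2 . \tag{1}
$$
We also use the estimates of Chebyshev and Mertens: for large $v$,
$$
\pi(v)\ll\frac v{\log v},\qquad \pi(v)-\pi(v/2)\ge\frac v{3\log v},\qquad \sum_{p\le v}\frac1p=\log\log v+O(1).
$$

## 2. Three lemmas

The first lemma is a crude form of the local estimates of Hildebrand [5] and Hildebrand and Tenenbaum [6]. In this form it has a very short proof.

**Lemma 3.** *For $X\ge1$, $c\ge1$ and $y\ge2$, we have $\Psi(cX,y)\le2c\,\Psi(X,y)$.*

*Proof.* We induct on $\lfloor X\rfloor$, for all $y$ at once. If $X\le y$, which includes the base case, then
$$
\Psi(cX,y)\le cX\le2c\lfloor X\rfloor=2c\,\Psi(X,y).
$$
If $X>y$, then $1\le X/p\le X/2$ for every $p\le y$. Sorting integers by their largest prime factor (Buchstab's identity) and applying the induction hypothesis, we get
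$$
\Psi(cX,y)=1+\sum_{p\le y}\Psi(cX/p,p)\le1+2c\sum_{p\le y}\Psi(X/p,p)\le2c\,\Psi(X,y).\qquad\square
$$

For the rest of this section and in §3, let $L\le y\le x\le T$ and put $z=y/2$.

**Lemma 4.** *If $J\ge1$ is an integer and $1\le B\le y^J$, then*
$$
\Psi(x/B,z)\le\frac{2\,J!\,(3\log y)^J}{B}\,\Psi(x,y).
$$

*Proof.* There are $m\ge y/(3\log y)$ primes in $(z,y]$. Hence there are at least $m^J/J!$ distinct products of $J$ such primes, with repetitions allowed. Multiply each of these products by each $z$-smooth integer up to $x/B$. The resulting integers are distinct, $y$-smooth and at most $xy^J/B$. By Lemma 3,
$$
\frac{m^J}{J!}\,\Psi(x/B,z)\le\Psi(xy^J/B,\,y)\le\frac{2y^J}{B}\,\Psi(x,y).\qquad\square
$$

Let $\mathcal B$ be the set of positive integers that have no prime factor $\le z$ and at least one prime factor $>y$. Put
$$
F_B(t)=\sum_{b\in\mathcal B,\ b\le B}b^{it},\qquad 
\|F\|_{2k}=\Big(\frac1T\int_0^T|F(t)|^{2k}dt\Big)^{1/(2k)}.
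$$

**Lemma 5.** *Let $j,k\ge1$ be integers. If $1\le B\le z^{j+1}$ and $B^k\le T$, then*
$$
\|F_B\|_{2k}^2\ll\binom{k+j}{j}(\log y)^{j-2}B .
$$

*Proof.* The first step is the standard divisor-function bound for even moments (compare [4, Probability Result 1]). Let $d_k(n)$ be the number of ordered factorizations of $n$ into $k$ factors, so that $d_k(mn)\le d_k(m)d_k(n)$. We have $F_B(t)^k=\sum_{n\le T}c_nn^{it}$ with $0\le c_n\le d_k(n)$. By (1),
$$
\|F_B\|_{2k}^{2k}\ll\sum_nc_nd_k(n)\le D^k,\qquad\text{where }D=\sum_{b\in\mathcal B,\ b\le B}d_k(b).
$$

The number $D$ counts tuples $(n_1,\dots,n_k)$ whose product lies in $\mathcal B$ and is at most $B$. Since $B\le z^{j+1}$, such a product has $r$ prime factors, counted with multiplicity, for some $1\le r\le j$. The tuple is determined by two pieces of data:

* the number of prime factors of each $n_i$, for which there are at most $\binom{k+j}{j}$ choices in total;
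* the list $p_1,\dots,p_r$ of the prime factors of $n_1,\dots,n_k$, taken in turn.

Given $p_1,\dots,p_{r-1}$, there are $\ll B/(p_1\cdots p_{r-1}\log z)$ choices for $p_r>z$. So, for each $r$, the number of lists is
$$
\ll\frac B{\log z}\Big(\sum_{z<p\le T}\frac1p\Big)^{r-1}\ll B(\log y)^{j-2},
$$
because the sum over $p$ is at most $\ell\le\log y$. $\square$

## 3. Proof of Theorem 2

An integer that is not $y$-smooth factors uniquely as $ab$, where $a$ is $z$-smooth and $b\in\mathcal B$. In this section $a$ always runs over $z$-smooth integers. Thus
$$
S(t)-\Psi(x,y;t)=\sum_a a^{it}F_{x/a}(t).
$$
Since $F_B=0$ for $B\le z$, it follows that
$$
|S(t)-\Psi(x,y;t)|\le\sum_{j\ge1,\ z^j<x}R_j(t),\qquad 
R_j(t)=\sum_{z^j<x/a\le z^{j+1}}|F_{x/a}(t)| . \tag{2}
$$

Fix $j\ge1$ with $z^j<x$, and let $k$ be the largest integer with $\min(x,z^{j+1})^k\le T$. Then $k\ge1$. Since $\lfloor v\rfloor\ge v/2$ for $v\ge1$, we have
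$$
\frac{L}{4\log y}\le jk\le\frac L{\log z}. \tag{3}
$$

Split the range of $x/a$ into intervals $(B,2B]$ with $B=2^iz^j<z^{j+1}$ and $i\ge0$. Lemma 4 with $J=j+1$ gives
$$
\sum_{z^j<x/a\le z^{j+1}}\sqrt{x/a}\ \le\sum_B\sqrt{2B}\,\Psi(x/B,z)\ll\frac{(j+1)!\,(3\log y)^{j+1}}{z^{j/2}}\,\Psi(x,y).
$$
By Minkowski's inequality and Lemma 5, therefore,
$$
\frac{\|R_j\|_{2k}^2}{\Psi(x,y)^2}\ll\binom{k+j}{j}\big((j+1)!\big)^2\Big(\frac{18\log^3y}{y}\Big)^j\le\Big(\frac{72\,j(k+j)\log^3y}{y}\Big)^j .
$$
The last step uses $\binom{k+j}{j}j!\le(k+j)^j$, $j!\le j^j$ and $(j+1)^2\le4^j$.

Now $jk\log y\ll L$ by (3), and $j\log y\ll\log x$ because $z^j<x$. So the expression in the last bracket is $O(\delta^2)$. Hence, for a suitable absolute constant $C$,
$$
\|R_j\|_{2k}\le(C\delta/2)^j\,\Psi(x,y).
$$

By Markov's inequality and (3), the set of $t\in[0,T]$ with $R_j(t)>(\varepsilon/2)^j\Psi(x,y)$ has measure at most
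$$
T(C\delta/\varepsilon)^{2jk}=Ty^{-4\eta jk}\le T^{1-\eta}.
$$
There are at most $L$ values of $j$. Outside the union of these sets, (2) gives
$$
|S(t)-\Psi(x,y;t)|\le\Psi(x,y)\sum_{j\ge1}(\varepsilon/2)^j\le\varepsilon\,\Psi(x,y).\qquad\square
$$

## 4. Proof of Theorem 1

Statement (A) is trivial for $y\ge x$, and (B) is trivial if $Y\ge x$. In particular we may take $E=\varnothing$ when $x\le L$. In the remaining cases we apply Theorem 2 with $\eta=2/\ell$. Both $y_0$ and $Y/2$ lie in $[L,L^3]$, and for $y$ in this interval $y^{2\eta}\le e^{12}$.

**Proof of (A).** Let $y_0\le y\le x$. Since $\log y\le\log x\le L$, we have
$$
\varepsilon\ll y^{4/\ell}\Big(\frac{L\log x\,\log y}{y}\Big)^{1/2}.
$$
The right side decreases for $y\ge y_0$, and is $O(\ell^{-2})$ at $y=y_0$. So, for each such $y$, Theorem 2 gives (A) outside a set of measure at most $LT^{1-2/\ell}$.

To treat all $y$ at once, partition $[y_0,x]$ according to the value of $\lfloor\ell^2\log\Psi(x,y)\rfloor$. There are at most $\ell^2L+1$ classes. If $y$ and $y'$ lie in the same class, then
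$$
|\Psi(x,y;t)-\Psi(x,y';t)|\le|\Psi(x,y)-\Psi(x,y')|\ll\Psi(x,y)/\ell^2
$$
for every $t$. It therefore suffices to apply Theorem 2 to one $y$ from each class.

**Proof of (B).** Suppose that $x>Y$, and take $y=Y/2$. Then
$$
\delta^2\le\frac{(L+\log^2x)\log^2y}{y}\ll\ell^{-3}.
$$
So, outside one further set of measure at most $LT^{1-2/\ell}$, Theorem 2 gives
$$
|S(t)|\le\big(1+O(\ell^{-3/2})\big)\Psi(x,y).
$$
On the other hand, Lemma 3 with $X=x/p$ and $c=p$ gives
$$
\Psi(x,Y)-\Psi(x,y)\ge\sum_{y<p\le2y}\Psi(x/p,y)\ge\Psi(x,y)\sum_{y<p\le2y}\frac1{2p}\gg\frac{\Psi(x,y)}{\ell}.
$$
For large $T$, these two inequalities imply $|S(t)|\le\Psi(x,Y)$.

The sets we have discarded have total measure at most
$$
(\ell^2L+2)\,L\,T^{1-2/\ell}\le T^{1-1/\ell}.\qquad\square
$$

## 5. Two consequences of the proof

**Yang's conjecture for almost all $t$.** Take $y=Y$ and $\eta=2/\ell$ in Theorem 2. For each $2\le x\le T$, we obtain
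$$
S(t)=\Psi(x,Y;t)+O\big(\Psi(x,Y)/\ell^{3/2}\big)
$$
for all $t\in[0,T]$ outside a set of measure at most $T^{1-1/\ell}$. The case $x\le Y$ is trivial.

**Character sums.** We used only three properties of $n\mapsto n^{it}$: it is completely multiplicative, it has modulus at most $1$, and it satisfies (1). Dirichlet characters modulo $q$ have the same properties, with $T=q$ and with $\frac1T\int_0^Tdt$ replaced by $\frac1q\sum_\chi$. In that setting (1) follows from orthogonality. The same proof therefore gives [3, Theorem 1] for large $q$. It also reduces the bound on the number of exceptional characters in the second part of that theorem from $q^{1-1/(\log\log q)^2}$ to $q^{1-1/\log\log q}$.
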